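\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\s}{{\mathbb S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{\bf A short proof that singular corners always scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a penetrable obstacle of constant refractive index in a homogeneous planar medium. Li, Hu and Yang proved that a strongly or weakly singular point on its boundary forces it to scatter every incident wave. We give one short proof for both kinds of points, with no induction and no distinction of cases. If a wave were not scattered, the difference of the incident and interior fields would be divisible by the squared equations of both boundary arcs. A single integral over the unit circle shows that its leading Taylor term cannot have such a factor.

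\vspace{.2in}\noindent{\bf Keywords}: Non-scattering energy, weakly singular corners, inverse medium scattering, biharmonic polynomials.
\end{abstract}

\section{Introduction}

Let a penetrable obstacle occupy a bounded Lipschitz domain $D\subset\R^2$ whose exterior $D^e:=\R^2\setminus\overline D$ is connected. The refractive index $q$ equals $1$ in $D^e$ and a constant $q_0\neq1$ in $\overline D$. Fix a wavenumber $k>0$. An \emph{incident wave} is a solution $u^{in}\not\equiv0$ of $\Delta u^{in}+k^2u^{in}=0$ in $\R^2$ or, more generally, in a connected open neighborhood of $\overline D$. The scattered field $u^{sc}\in H^2_{loc}(\R^2)$ satisfies
\begin{equation}\label{eq:sc}
\Delta u^{sc}+k^2q\,u^{sc}=k^2(1-q)u^{in}\quad\mbox{in }\R^2,\qquad
\lim_{r\to\infty}\sqrt r\,(\partial_ru^{sc}-iku^{sc})=0,
\end{equation}
where $r=|x|$ and the limit is uniform in $x/|x|$. Thus the total field $u=u^{in}+u^{sc}$ solves $\Delta u+k^2qu=0$. We say that $D$ \emph{scatters} $u^{in}$ if $u^{sc}\not\equiv0$ in $D^e$. By Rellich's lemma, this happens exactly when the far-field pattern of $u^{sc}$ is a nonzero function on the unit circle $\s$; see \cite{CK}. Two questions arise:
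\begin{description}
\item[(i)] Which features of $\partial D$ guarantee that all incident waves are scattered?
\item[(ii)] Can such features be detected from one far-field pattern?
\end{description}

Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} showed that a right-angled corner is such a feature. Other corners were treated by complex geometric optics solutions \cite{PSV,HSV}, by series expansions \cite{EH1} and by singularity analysis in sectors \cite{EH2}. Li, Hu and Yang \cite{LHY1} then proved that \emph{weakly singular} points, where the tangent is continuous but a higher derivative jumps, also scatter every wave. Their theorem is the subject of this paper. The methods known to us that bear on it are the following.
\begin{itemize}
\item \emph{Induction on Taylor coefficients.} In \cite{LHY1}, ordinary corners are handled by an induction resting on \cite[Proposition A.3]{EH2}. Weakly singular points formed by two monomial arcs take two more inductions, with several subcases. General analytic arcs are treated in \cite{LHY2} by a more intricate induction.
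\item \emph{Free boundary regularity} \cite{CV,SS1}. This covers far more general boundaries, but requires that $u^{in}$ does not vanish at the singular point.
\item \emph{Blow-up analysis} \cite{SS2}. Here $u^{in}$ may vanish, and the limit problem in a sector has a short solution \cite[Theorem 3]{KSS}. The conclusion is that the tangent sector is a half-plane, which does not exclude a weakly singular point.
\end{itemize}

Our proof rests on one observation: the equations of the two arcs can be factored out of the field \emph{before} passing to its leading Taylor term. The leading term then inherits a double factor from each arc, even when the arcs have the same tangent.

The remaining ingredients are known. The analytic continuation of the interior field is taken from \cite[Section 3]{LHY1} and \cite[Lemma 2.1]{LHY2}, and the fourth-order equation that we use also appears in \cite{LHY1}. Leading harmonic and biharmonic polynomials occur in \cite{BPS,EH2}. The closing orthogonality argument is the classical one behind the theorem of Brelot and Choquet \cite{BC} that a nonzero harmonic polynomial has no nonconstant nonnegative factor. See \cite{R} for polyharmonic versions, and \cite{ER} for Cauchy problems posed as divisibility conditions. None of the results of these papers is assumed below.

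\section{Main results}

One definition covers all the boundary points that we consider.

\begin{definition}\label{def:S}
We call $O\in\partial D$ singular if, in suitable Cartesian coordinates with origin $O$, the boundary near $O$ is the graph $x_2=f(x_1)$ of a function
\begin{equation}\label{eq:f}
f(x_1)=\begin{cases}f_1(x_1),&x_1\geq0,\\ f_2(x_1),&x_1\leq0,\end{cases}
\end{equation}
where $f_1,f_2$ are real-valued analytic functions on an open interval containing $0$, with $f_1(0)=f_2(0)=0$ and $f_1\not\equiv f_2$.
\end{definition}

The \emph{strongly singular} points of \cite{LHY1} are those with $f_1'(0)\neq f_2'(0)$. The \emph{weakly singular} points of \cite{LHY1} are those with $f_j(x_1)=c_jx_1^{\alpha_j}$, where $\alpha_j\geq2$ are integers, $(c_1,\alpha_1)\neq(c_2,\alpha_2)$ and $c_1^2+c_2^2\neq0$. In both cases $f_1\not\equiv f_2$. Hence the next statement contains the main theorem of that paper \cite[Theorem 2.4]{LHY1}.

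\begin{theorem}\label{TH}
If some point of $\partial D$ is singular, then every incident wave is scattered by $D$, at every wavenumber $k>0$.
\end{theorem}

As in \cite[Theorem 2.5]{LHY1}, the proof is local and so gives an answer to question (ii) as well.

\begin{theorem}\label{TH2}
Let $D_1$ and $D_2$ be obstacles as above, each with its own constant index, and let $G$ be the unbounded component of $\R^2\setminus\overline{D_1\cup D_2}$. Suppose that $\partial D_2$ has a singular point $O\in\partial G\setminus\partial D_1$. Then the two obstacles have different far-field patterns for every incident wave defined in $\R^2$.
\end{theorem}

The proof of Theorem \ref{TH} uses two textbook facts, in which $c\in\C$ is a constant.
\begin{description}
\item[(a)] \emph{Interior regularity.} A function with locally bounded distributional Laplacian is $C^1$, and weak solutions of $\Delta v+cv=0$ are real-analytic.
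\item[(b)] \emph{The Cauchy--Kovalevskaya theorem} \cite[Chapter 3]{J}. Given an analytic graph through $O$ and a function $v_0$ analytic near $O$, there is an analytic solution of $\Delta v+cv=0$ near $O$ with $v=v_0$ and $\nabla v=\nabla v_0$ on that graph.
\end{description}

\section{Strongly and weakly singular corners always scatter}\label{sec:proof}

Let $O$ be a singular point and suppose, contrary to Theorem \ref{TH}, that $u^{sc}=0$ in $D^e$. Put $u_1=u^{in}$, $q_1=k^2$ and $q_2=k^2q_0$. For small $\delta>0$ let
\begin{gather*}
U=\{x:\ |x_1|<\delta,\ |x_2-f(x_1)|<\delta\},\\
\Gamma_1=\{(x_1,f_1(x_1)):0<x_1<\delta\},\qquad
\Gamma_2=\{(x_1,f_2(x_1)):-\delta<x_1<0\}.
\end{gather*}
The graph of $f$ cuts $U$ into the two connected sets $U\cap D$ and $U\cap D^e$. The total field $u\in H^2_{loc}$ is locally bounded, hence $C^1$ by (a). It equals $u_1$ in $U\cap D^e$, so $u=u_1$ and $\nabla u=\nabla u_1$ on $\Gamma_1\cup\Gamma_2$.

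We first continue $u|_D$ past $O$. By (b), after decreasing $\delta$, there is a solution $u_2$ of $\Delta u_2+q_2u_2=0$ in $U$ with the same value and gradient as $u_1$ on the graph of $f_1$. The difference $u-u_2$ solves this equation in $U\cap D$ and has zero Cauchy data on $\Gamma_1$. Its extension by zero across $\Gamma_1$ is therefore a weak solution near $\Gamma_1$, and is analytic there by (a). So $u-u_2$ vanishes in $D$ near $\Gamma_1$, and by analyticity in all of $U\cap D$. In particular, $u_2$ has the same value and gradient as $u$ on $\Gamma_2$ too. We have arrived at
\begin{equation}\label{eq:trans}
\begin{cases}
\Delta u_j+q_ju_j=0,\quad j=1,2,&\mbox{in }U,\\
u_1=u_2,\quad\nabla u_1=\nabla u_2&\mbox{on }\Gamma_1\cup\Gamma_2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem}
Let $q_1\neq q_2$ be complex constants and let $f_1\not\equiv f_2$. Then the only solution of \eqref{eq:trans} is $u_1=u_2\equiv0$.
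\end{lemma}

The lemma gives $u^{in}=0$ in $U$, and so $u^{in}\equiv0$ by analyticity. This contradiction proves Theorem \ref{TH}.

\begin{proof}[Proof of Lemma \ref{lem}]
The analytic function $w=u_1-u_2$ satisfies
\begin{equation}\label{eq:w}
(\Delta+q_2)w=(q_2-q_1)u_1,\qquad(\Delta+q_1)(\Delta+q_2)w=0.
\end{equation}
By the first equation it suffices to show that $w\equiv0$. Suppose that $w\not\equiv0$.

\medskip
{\bf Step 1:} \emph{Factor out both arcs.} Set $\rho_j=x_2-f_j(x_1)$. If $g$ is analytic near $O$ and vanishes with its gradient on $\Gamma_j$ near $O$, then $g/\rho_j^2$ is analytic near $O$. Indeed, in the analytic coordinates $(s,t)=(x_1,\rho_j)$ we can write
\[
g=g_0(s)+g_1(s)\,t+g_2(s,t)\,t^2
\]
with $g_0,g_1,g_2$ analytic. The functions $g_0$ and $g_1$ vanish on one side of $s=0$, hence identically.

Applied on $\Gamma_1$, this gives $w=\rho_1^2g$ with $g$ analytic. On $\Gamma_2$ we have $\rho_1=f_2-f_1\neq0$ near $O$, because the zeros of $f_2-f_1$ are isolated and $O\notin\Gamma_2$. So $g=w/\rho_1^2$ vanishes there with its gradient. A second application gives
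\begin{equation}\label{eq:factor}
w=\rho_1^2\,\rho_2^2\,h\quad\mbox{near }O,\qquad h\not\equiv0\mbox{ analytic}.
\end{equation}

{\bf Step 2:} \emph{Take leading terms.} Let $Q$ be the leading term of $h$, that is, the lowest nonzero homogeneous part of its Taylor series at $O$, and let $m=\deg Q$. By \eqref{eq:factor}, the leading term of $w$ has degree $m+4$ and equals
\begin{equation}\label{eq:P}
P=\ell_1^2\,\ell_2^2\,Q,\qquad\ell_j=x_2-f_j'(0)\,x_1.
\end{equation}
The real linear forms $\ell_1$ and $\ell_2$ are allowed to coincide. Collecting the terms of degree $m$ in the second equation of \eqref{eq:w} gives $\Delta^2P=0$.

\medskip
{\bf Step 3:} \emph{Integrate over the circle.} Put $z=x_1+ix_2$ and expand $P$ in the monomials $z^a\bar z^b$ with $a+b=m+4$. Since $\Delta^2=16\,\partial_z^2\partial_{\bar z}^2$ annihilates $P$, only monomials with $\min\{a,b\}\leq1$ occur, and these have $|a-b|\geq m+2$. On the circle $z=e^{i\theta}$, therefore, $P$ is a combination of the functions $e^{in\theta}$ with $|n|\geq m+2$, while $Q$ is a combination of those with $|n|\leq m$. Hence
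\[
0=\int_{\s}P\,\overline Q\,d\theta=\int_{\s}\ell_1^2\,\ell_2^2\,|Q|^2\,d\theta .
\]
Thus the nonzero homogeneous polynomial $\ell_1\ell_2Q$ vanishes on $\s$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
If the far-field patterns agree, then the total fields $u^{(1)}$ and $u^{(2)}$ agree in $G$ by Rellich's lemma. Choose $U$ as above for $D=D_2$, so small that it misses $\overline{D_1}$. The connected set $U\cap D_2^e$ meets $G$ and so lies in $G$. The derivation of \eqref{eq:trans} now applies with $u=u^{(2)}$ and $u_1=u^{(1)}$. By Lemma \ref{lem}, $u^{(1)}$ vanishes in $U$, and hence in $G$. Then $u^{in}$ is an entire solution of the Helmholtz equation satisfying the radiation condition. Such a solution is zero \cite{CK}, a contradiction.
\end{proof}

\section{Concluding remarks}

The hypothesis $f_1\not\equiv f_2$ was used only to obtain the second factor in \eqref{eq:factor}. It cannot be dropped from Lemma \ref{lem}: if $f_1\equiv f_2$, then (b) provides a local solution $u_2$ of \eqref{eq:trans} for every $u_1$.

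The argument also recovers the scattering theorem of \cite{LHY2} for variable indices. Suppose that near $O$ the index $q|_D$ is the restriction of an analytic function $\tilde q\not\equiv1$, and put $q_2=k^2\tilde q$. Facts (a) and (b) hold for analytic $c$. A non-scattered wave therefore still yields \eqref{eq:trans} and the first equation of \eqref{eq:w}, so $w\not\equiv0$ and \eqref{eq:P} holds. Step 3 shows that $\Delta^2P\neq0$, and in particular $\Delta P\neq0$. Comparing leading terms in the first equation of \eqref{eq:w} gives
\[
\Delta P=C\,H,
\]
where $C$ and $H$ are the leading terms of $q_2-q_1$ and $u_1$. The equation for $u_1$ shows that $H$ is harmonic. We reach a contradiction in each of the following situations.
\begin{itemize}
\item If $\tilde q(O)\neq1$, then $C$ is constant and $\Delta^2P=0$.
\item If $f_1'(0)=f_2'(0)=0$ and $C(1,0)\neq0$, then $x_2^4$ divides $P$, so $x_2^2$ divides $CH$. As $x_2$ does not divide $C$, it follows that $x_2^2$ divides $H$. But a nonzero harmonic function cannot have zero Cauchy data on a line.
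\end{itemize}
The second situation includes the hypothesis $|\tilde q(O)-1|+|\partial_1\tilde q(O)|>0$ imposed in \cite{LHY2}.

As in \cite{LHY1,LHY2}, each arc must be analytic up to and including $O$. The method says nothing about the conjecture of \cite{LHY2} on boundaries that are $C^\infty$ but not analytic.

\end{document}
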